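\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hei}{\mathbb{H}^1}
\newcommand{\Om}{\Omega}
\newcommand{\Sie}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\hS}{\widehat{\Sigma}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[The Koebe constant in the Heisenberg group]{Growth of the Koebe constant for quasiconformal mappings in the Heisenberg group}
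\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the constant in the Koebe distortion theorem of Adamowicz, F\"assler and Warhurst for $K$-quasiconformal mappings between domains in the Heisenberg group $\Hei$. For quasiconformal diffeomorphisms, the logarithm of the best constant is of exact order $K^{1/4}\log K$ as $K\to\infty$. For arbitrary quasiconformal mappings it is at most of order $K^{1/3}$. The sharp estimate is proved by filling the preimages of Kor\'anyi spheres with holomorphic discs. As applications, we bound the BMO seminorm of the logarithm of the Jacobian, and we show that the radial stretch of Balogh, F\"assler and Platis minimizes the maximal distortion among diffeomorphisms between spherical rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Koebe's theorem, the derivative of a conformal map between proper subdomains of the plane is determined, up to a factor $4$, by the distances to the two boundaries. Astala and Gehring \cite{AG} found a version for quasiconformal mappings in $\R^n$, in which the derivative is replaced by a geometric mean of the Jacobian. Adamowicz, F\"assler and Warhurst \cite{AFW} proved its counterpart in the first Heisenberg group $\Hei$. In the statements of this introduction, $d$ may be either the Kor\'anyi or the sub-Riemannian distance, and $u_B$ is the mean of $u$ over $B$ with respect to the Haar measure $m$.

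\begin{definition}
Let $f:\Om\to\Om'$ be a quasiconformal map between domains $\Om,\Om'\subsetneq\Hei$. For $x\in\Om$ put $B(x):=B(x,d(x,\partial\Om))$ and
\[
a_f(x):=\exp\left(\tfrac14(\log J_f)_{B(x)}\right),\qquad
q_f(x):=\frac{d(f(x),\partial\Om')}{d(x,\partial\Om)}.
\]
\end{definition}

\begin{thm}[Adamowicz, F\"assler, Warhurst]\label{t:AFW}
For each $K\ge1$ there is $c_K<\infty$ such that $c_K^{-1}q_f\le a_f\le c_Kq_f$ for all $K$-quasiconformal maps $f$ between proper subdomains of $\Hei$.
\end{thm}

As in \cite{AFW}, the number $K$ is the constant in the inequality $\|D_Hf\|^4\le KJ_f$. For later work on averaged derivatives, in $\Hei$ and for quasiregular maps in $\R^n$, see \cite{AF,AC}. The proof of Theorem~\ref{t:AFW} passes through local quasisymmetry and Gehring's lemma without keeping track of $c_K$, and we know of no estimate for $c_K$ in the literature.

In $\R^n$, the map $x\mapsto x|x|^{k-1}$ shows that $\log c_K$ grows at least like $K^{1/(n-1)}$. As $\Hei$ has Hausdorff dimension $4$, one may expect the order $K^{1/3}$. Our main theorem confirms this as an upper bound. It also shows that for diffeomorphisms the true order is smaller, and identifies it.

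\begin{thm}\label{t:main}
There are absolute constants $C,K_0\geq 1$ with the following properties.
\begin{enumerate}
\item Let $f:\Om\to\Om'$ be a $K$-quasiconformal map between domains $\Om,\Om'\subsetneq\Hei$. Put
\begin{equation}\label{e:Lambda}
\Lambda:=\begin{cases}
K^{1/4}\log(eK)&\text{if $f$ is a $C^\infty$ diffeomorphism},\\
K^{1/3}&\text{otherwise}.
\end{cases}
\end{equation}
Then, for all $x\in\Om$,
\begin{equation}\label{e:main}
\frac1{m(B(x))}\int_{B(x)}\left|\tfrac14\log J_f-\log q_f(x)\right|\dd m\le C\Lambda .
\end{equation}
In particular, $e^{-C\Lambda}q_f(x)\le a_f(x)\le e^{C\Lambda}q_f(x)$.
\item For every $K\ge K_0$ there is a $K$-quasiconformal $C^\infty$ diffeomorphism $f$ from the Kor\'anyi unit ball onto a bounded domain such that
\[
a_f(0)\ge\exp\left(C^{-1}K^{1/4}\log K\right)q_f(0).
\]
\end{enumerate}
\end{thm}

Let $c_K$ now be the best constant in Theorem~\ref{t:AFW}, and $c_K^\infty$ the best constant for diffeomorphisms. For large $K$ we obtain
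\[
\log c_K^\infty\simeq K^{1/4}\log K,\qquad K^{1/4}\log K\lesssim\log c_K\lesssim K^{1/3}.
\]
We do not close the gap in the second estimate. Our proof of the sharp bound uses smoothness, although only qualitatively, and we do not know whether quasiconformal maps in $\Hei$ can be approximated by diffeomorphisms of comparable distortion.

\smallskip
\noindent\textbf{Method of proof and applications.}
Part (1) rests on two estimates, a reverse H\"older inequality for the Jacobian of $f^{-1}$ (Proposition~\ref{p:RH}) and a bound for the oscillation of $\log d(f(\cdot),p)$ (Proposition~\ref{p:osc}). For general maps they follow from the Sobolev inequality and the Loewner property. This part adapts Euclidean arguments: the passage from an isoperimetric inequality to an $L\log L$ bound goes back to M\"uller \cite{Mu} and Stein \cite{St}, and related estimates for $\log(1/J_f)$ in $\R^n$ are found in \cite{HKZ,KOR}.

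To get below the exponent $1/3$ we view $\Hei$ as the boundary of the Siegel domain in $\C^2$. The preimage of a Kor\'anyi sphere under a contact diffeomorphism bounds a ball foliated by holomorphic discs \cite{BG,BK,El}. Fillings of this kind for a whole family of spheres underlie Eliashberg's proof of Cerf's theorem, see \cite{GZ}. What we add is a quantitative use of the discs. The boundary of each disc is mapped to a simple closed curve on a Kor\'anyi sphere, and this bounds the integral of $J_f^{1/2}$ along it \emph{independently of $K$}. Function theory on the discs turns this bound into the two required estimates.

We give two applications.
\begin{itemize}
\item Corollary~\ref{c:BMO} bounds the BMO seminorm of $\log J_f$ by $C\Lambda$. This makes the BMO theorem of \cite{AFW} quantitative.
\item The second application concerns the rings $A_\ell:=\{1<\|x\|<e^{\ell}\}$, where $\|\cdot\|$ is the Kor\'anyi norm. For $0<k<1$, Balogh, F\"assler and Platis \cite{BFP} constructed a radial stretch $A_\ell\to A_{k\ell}$ with $K=k^{-4}$ and showed that it minimizes a mean distortion. For the maximal distortion, their modulus method gives only the lower bound $K\ge k^{-3}$; see also \cite[Theorem 1.2]{Pl}, where the maximal distortion is our $\sqrt K$. We close this gap for diffeomorphisms.
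\end{itemize}

\begin{thm}\label{t:stretch}
If there is a $K$-quasiconformal $C^\infty$ diffeomorphism of $A_\ell$ onto $A_{k\ell}$, then $K\ge\max\{k^4,k^{-4}\}$. Equality holds for the radial stretch and its inverse.
\end{thm}

\noindent\textbf{Structure of the paper.}
Section~\ref{s:prelim} fixes notation and collects known facts. In Section~\ref{s:discs} we study the holomorphic discs and prove the reverse H\"older inequality. Both parts of Theorem~\ref{t:main} are proved in Section~\ref{s:Koebe}, and the applications in Section~\ref{s:appl}.

\section{Definitions and preliminaries}\label{s:prelim}

Nothing in this section is new. General references are \cite{CDPT,KR}.

\subsection{The Heisenberg group}

We take $\Hei=\C\times\R$ with the product $(z,t)(z',t')=(z+z',t+t'+2\im(z\bar z'))$ and the dilations $\delta_r(z,t)=(rz,r^2t)$. The measure $m$ is Lebesgue measure, and we write $|E|=m(E)$. The horizontal planes are the kernels of the contact form
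\[
\alpha=\mathrm dt+2\im(\bar z\dd z),
\]
and a horizontal vector $e$ has length $|\mathrm dz(e)|$. We denote the horizontal gradient by $\nabla_H$ and the corresponding Sobolev spaces by $HW^{1,p}$. The Kor\'anyi norm is $\|(z,t)\|=(|z|^4+t^2)^{1/4}$. The Kor\'anyi distance $d_{\Hei}(x,y)=\|y^{-1}x\|$ and the sub-Riemannian distance $d_s$ satisfy $d_{\Hei}\le d_s\le\sqrt\pi\,d_{\Hei}$.

\begin{quote}
\textbf{Convention.} From now on $d=d_{\Hei}$, and balls are Kor\'anyi balls, unless we say otherwise. The letter $C$ and the symbols $\lesssim$, $\simeq$ refer to absolute constants. These never depend on $K$.
\end{quote}

We use the Sobolev inequality $\|u\|_{L^{4/3}}\lesssim\|\nabla_Hu\|_{L^1}$ for compactly supported $u\in HW^{1,1}(\Hei)$. We also use the Loewner property in the following local form, which is \cite[Theorem 5.9]{HK} applied to a truncation of $u$.

\begin{lemma}[Heinonen, Koskela]\label{l:Loewner}
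There is $C_0\ge4$ such that the following holds. Let $0<\vartheta\le1$, and let $E_1,E_2\subset\overline B(x,2r)$ be continua of diameter at least $\vartheta r$. If $u\in HW^{1,4}(B(x,C_0r))$ is continuous, $u\le b_1$ on $E_1$ and $u\ge b_2>b_1$ on $E_2$, then
\[
\vartheta\,(b_2-b_1)^4\lesssim\int_{B(x,C_0r)\cap\{b_1<u<b_2\}}|\nabla_Hu|^4\dd m .
\]
\end{lemma}

\subsection{Quasiconformal and contact mappings}

A homeomorphism $f:\Om\to\Om'$ between domains is \emph{$K$-quasiconformal} if it is ACL, Pansu differentiable almost everywhere, and
\begin{equation}\label{e:dist}
\|D_Hf\|^4\le KJ_f
\end{equation}
almost everywhere. Such a map lies in $HW^{1,4}_{loc}$, preserves null sets and obeys the change of variables formula, and its inverse is $K$-quasiconformal. See \cite{KR} and \cite[Section 2.3]{AFW}.

A \emph{contact diffeomorphism} is a $C^\infty$ diffeomorphism $F$ between domains with $F^*\alpha=\lambda\alpha$ for a function $\lambda$. Then $\lambda$ has constant sign and $J_F=\lambda^2$. Quasiconformal $C^\infty$ diffeomorphisms are contact, and we call them \emph{smooth} for short. The next lemma is the contact version of Alexander's trick, cf.\ \cite[Section 2.6]{Ge}.

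\begin{lemma}\label{l:ext}
A contact diffeomorphism $f$ defined near a closed ball agrees on that ball with a contact diffeomorphism of $\Hei$ onto itself.
\end{lemma}

\begin{proof}
We may assume that the ball is centered at $0=f(0)$. By the contact condition, the $z$-derivatives of the $t$-component of $f$ vanish at $0$. Hence the contact embeddings $f_r=\delta_{1/r}\circ f\circ\delta_r$, $0<r\le1$, extend smoothly to $r=0$. The limit is $f_0(z,t)=(Az,\lambda(0)t+Q(z))$, with $A$ real linear and invertible and $Q$ quadratic. It is a contact diffeomorphism of $\Hei$. Cut off the contact Hamiltonian of the isotopy $(f_r)$ outside a neighborhood of the moving image of the ball. The time-one map of the resulting flow, composed with $f_0$, is the extension.
\end{proof}

We will need no control of the distortion of the extension outside the ball.

\section{Holomorphic discs and Jacobians of quasiconformal mappings}\label{s:discs}

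The aim of this section is to prove Propositions~\ref{p:sep} and~\ref{p:RH}. They are the only results about discs that enter Section~\ref{s:Koebe}.

\subsection{Discs in the Siegel domain}

Let
\[
s(z,w)=\im w-|z|^2,\qquad\Sie=\{(z,w)\in\C^2:s>0\}.
\]
We identify $(z,t)\in\Hei$ with $(z,t+i|z|^2)\in\partial\Sie$. On $\Hei$ we then have
\begin{equation}\label{e:forms}
\|(z,t)\|=|w|^{1/2},\qquad\alpha=\mathrm dw-2i\bar z\dd z,\qquad \mathrm dz\wedge\mathrm dw=\mathrm dz\wedge\alpha .
\end{equation}
Left translations and dilations extend to the complex affine automorphisms
\[
(z,w)\mapsto(z+z_0,\,w+t_0+i|z_0|^2+2i\bar z_0z)\quad\text{and}\quad(z,w)\mapsto(rz,r^2w)
\]
of $\Sie$. The former preserve $s$ and $\alpha$, and the latter multiply both by $r^2$. The group which they generate acts transitively on $\Sie$. We fix the Euclidean ball $\mathcal P$ with center $(0,i)$ and radius $1/4$. On $\mathcal P$ we have $s\ge1/2$ and $|w|\le5/4$.

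For $\zeta$ in the unit disc $\D$, let $P_\zeta(\theta)=(1-|\zeta|^2)/|e^{i\theta}-\zeta|^2$, and let $\mathrm d\omega_\zeta=P_\zeta\dd\theta/2\pi$ be the harmonic measure. Area in $\D$ is denoted by $\mathrm dA$, and volume in $\C^2$ by $\mathrm dV$.

Let $\varphi=(z,w):\overline\D\to\C^2$ be smooth, nonconstant and holomorphic in $\D$, with $\varphi(\partial\D)\subset\Hei$. The function $s\circ\varphi$ is superharmonic, vanishes on $\partial\D$ and is not identically zero, so $\varphi(\D)\subset\Sie$. On $\partial\D$ we define
\[
a:=\alpha(\partial_\theta\varphi)=-\partial_n(s\circ\varphi).
\]
Here $\partial_n$ is the outer normal derivative, and the second equality follows from \eqref{e:forms}.

\begin{lemma}\label{l:Schwarz}
For $\zeta\in\D$ and $s=s(\varphi(\zeta))$,
\begin{equation}\label{e:Schwarz}
a\ge\frac s2P_\zeta,\qquad
\exp\int\log a\dd\omega_\zeta\ge\frac{2s}{1-|\zeta|^2},\qquad
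|z'(\zeta)|\le\frac{\sqrt s}{1-|\zeta|^2}.
\end{equation}
Moreover, for every bounded Borel function $\psi\ge0$ on $\partial\D$,
\begin{equation}\label{e:Green}
\int_{\varphi^{-1}(\mathcal P)}\Big(\int\psi\dd\omega_\zeta\Big)|\varphi'(\zeta)|^2\dd A(\zeta)\lesssim\int_0^{2\pi}\psi\,a\dd\theta .
\end{equation}
\end{lemma}

\begin{proof}
The Cayley transform $\Psi=\big(\frac{2z}{w+i},\frac{w-i}{w+i}\big)$ of $\varphi$ satisfies $1-|\Psi|^2=4(s\circ\varphi)/|w+i|^2$. Thus it maps $\D$ into the unit ball, and $\partial_n|\Psi|^2=4a/|w+i|^2$.

Suppose first that $\zeta=0$ and $\varphi(0)=(0,i)$. By the Schwarz lemma, $|\Psi(\xi)|\le|\xi|$ on $\D$. This gives $|z'(0)|\le1$ and $a\ge|w+i|^2/2\ge1/2$. The function $\log|w+i|$ is harmonic and equals $\log2$ at the origin, so $\exp\int\log a\dd\omega_0\ge2$. The general case of \eqref{e:Schwarz} follows by applying a translation, a dilation and a M\"obius reparametrization. The reparametrization replaces $a$ by $a/P_\zeta$, and $\int\log P_\zeta\dd\omega_\zeta=-\log(1-|\zeta|^2)$.

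Next, Green's formula gives
\[
4\int_\D\Big(\int\psi\dd\omega_\zeta\Big)|\Psi'|^2\dd A=\int_0^{2\pi}\psi\,\partial_n|\Psi|^2\dd\theta\le4\int_0^{2\pi}\psi\,a\dd\theta .
\]
Since $|\varphi'|\lesssim|\Psi'|$ on $\varphi^{-1}(\mathcal P)$, we obtain \eqref{e:Green}.
\end{proof}

\subsection{Filling the preimages of spheres}\label{ss:fill}

A point of a surface $\Sigma\subset\Hei$ is \emph{complex} if the tangent plane there is a complex line, or equivalently, horizontal. After a left translation, the surface is given near such a point by
\begin{equation}\label{e:normal}
w=(\mu+i)|z|^2+\re(\nu z^2)+O(|z|^3),\qquad\mu\in\R,\ \nu\in\C .
\end{equation}
The point is \emph{elliptic} in the sense of Bishop \cite{Bi} if $|\nu|<|\mu+i|$. By a \emph{Bishop disc} for $\Sigma$ we mean a smooth embedding $\varphi:\overline\D\to\C^2$, holomorphic in $\D$, whose boundary lies in $\Sigma$ and avoids the complex points. We use the same name for its image.

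The following theorem is due to Bedford--Gaveau, Bedford--Klingenberg and Eliashberg \cite{BG,BK,El}. A detailed proof for spheres with two elliptic points is given in \cite{GS}. We have transferred the statement from the ball to $\Sie$ by the Cayley transform.

\begin{thm}\label{t:fill}
Let $\Sigma\subset\partial\Sie$ be a smoothly embedded $2$-sphere with exactly two complex points, both elliptic. Then $\Sigma$ bounds a closed topological $3$-ball $\hS\subset\overline\Sie$ which is the disjoint union of these two points and of a one-parameter family of Bishop discs.
\end{thm}

We record two properties of $\hS$.
\begin{itemize}
\item[(F1)] Consider a path in $\overline\Sie$ that starts in the bounded component of $\Hei\setminus\Sigma$. If it ends in the other component, or tends to infinity, then it meets $\hS$.
\item[(F2)] If $r_1\le\|\cdot\|\le r_2$ on $\Sigma$, then $r_1^2\le|w|\le r_2^2$ on $\hS$.
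\end{itemize}
Indeed, the path in (F1) has intersection number $1$ modulo $2$ with the relative cycle $\hS$. Property (F2) is the maximum principle for $w$ and $1/w$ on each disc.

For the rest of this subsection, let $F$ be a contact diffeomorphism between domains, with $F^*\alpha=\lambda\alpha$. Let $p\in\Hei$, and let $I$ be an open interval such that the image of $F$ contains $\partial B(p,e^c)$ for all $c\in I$. Put
\[
\sigma:=\log d(F(\cdot),p),\qquad\Sigma_c:=\{\sigma=c\}\quad(c\in I).
\]
At points where $F$ satisfies \eqref{e:dist} we have
\begin{equation}\label{e:grad}
|\nabla_H\sigma|\le e^{-\sigma}\|D_HF\|\le K^{1/4}e^{-\sigma}|\lambda|^{1/2}.
\end{equation}

\begin{lemma}\label{l:wind}
Each $\Sigma_c$ has exactly two complex points, and both are elliptic. The boundaries of all Bishop discs for $\Sigma_c$ are homotopic in the complement of these points. Each such disc $\varphi$ satisfies
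\begin{equation}\label{e:wind}
\int_0^{2\pi}|\lambda\circ\varphi|\,a\dd\theta\le4\pi e^{2c}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $p=0$. On the sphere $S=\partial B(0,e^c)$ we have $t=e^{2c}\cos(\arg w)$ and $|z|^2=e^{2c}\sin(\arg w)$. Hence, away from the two poles $z=0$,
\begin{equation}\label{e:sphere}
\alpha|_S=|z|^2\dd(2\arg z-\arg w),\qquad0<\arg w<\pi .
\end{equation}
So the poles are the only zeros of $\alpha|_S$, and their preimages are the only complex points of $\Sigma_c$. For a surface \eqref{e:normal}, the linear part of $\alpha|_\Sigma$ at its zero has determinant $4(\mu^2+1-|\nu|^2)$. Ellipticity therefore means that this determinant is positive. This condition is unaffected by a change of coordinates, and by multiplication of the form by $\lambda$. It holds at the poles of $S$, where $\mu=\nu=0$, and so it holds for $\Sigma_c$.

The curve $\Gamma=F\circ\varphi|_{\partial\D}$ is a simple closed curve in $S$ that avoids the poles. Its winding number $n$ about the $t$-axis therefore satisfies $|n|\le1$. By \eqref{e:sphere},
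\[
4\pi n=\int_\Gamma\frac{\alpha}{|z|^2}=\int_0^{2\pi}\frac{(\lambda\circ\varphi)\,a}{|z\circ\Gamma|^2}\dd\theta .
\]
Since $a>0$, the number $n$ equals the sign of $\lambda$, which determines the homotopy class. Since $|z|^2\le e^{2c}$ on $S$, we also get \eqref{e:wind}.
\end{proof}

We now let $c$ vary. The deformation and disjointness arguments in the next proof are standard, cf.\ \cite{Fo,El,GZ}. We need them for the formulas in part (2).

\begin{lemma}\label{l:chart}
\begin{enumerate}
\item Any two Bishop discs for the spheres $\Sigma_c$, $c\in I$, are disjoint or equal. Their union $\mathcal U$ is relatively open in $\overline\Sie$. The function $\ts:\mathcal U\to I$ which equals $c$ on the discs for $\Sigma_c$ is smooth.
\item Each disc has a relative neighborhood parametrized by a diffeomorphism $\Phi(c,v,\zeta)$, where $(c,v)$ ranges over an open rectangle, $\zeta\in\overline\D$, and $\varphi=\Phi(c,v,\cdot)$ is a Bishop disc for $\Sigma_c$. The holomorphic function $G=\det(\varphi',\partial_v\Phi)$ has no zeros in $\overline\D$, and
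\[
h:=\left|\im\frac{\det(\varphi',\partial_c\Phi)}{G}\right|
\]
is harmonic in $\D$ and positive in $\overline\D$. In $\Sie$ we have
\begin{equation}\label{e:inside}
\mathrm dV=|G|^2h\dd A\dd v\dd c,\qquad
|\mathrm d\ts(\xi)|\le\frac{|\det(\varphi',\xi)|}{|G|h}\quad(\xi\in\C^2),
\end{equation}
and on $\Hei$ we have
\begin{equation}\label{e:bdry}
\mathrm dm=\frac{|G|^2h}{a}\dd\theta\dd v\dd c,\qquad|\nabla_H\sigma|=\frac{a}{|G|h}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2). Let $\varphi$ be a Bishop disc for $\Sigma_{c_0}$. By Lemma~\ref{l:wind}, the loop of totally real planes $T\Sigma_{c_0}$ along its boundary has the same Maslov index as for the small discs near an elliptic point, namely $2$. Consider $\bar\partial$ on $\overline\D\times\C^2$ with this boundary condition. The subbundle $\C\varphi'$ has Maslov index $2$. So the quotient bundle, which is trivialized by $\det(\varphi',\cdot)$, has index $0$.

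On a line bundle over the disc with Maslov index $j\ge0$, the operator $\bar\partial$ is onto and has a kernel of real dimension $j+1$. For $j=0$, nontrivial elements of the kernel have no zeros in $\overline\D$; see \cite[Appendix C]{MS}. Hence the full operator is onto. Its kernel is spanned by the infinitesimal reparametrizations and by one element with nowhere vanishing normal part. The implicit function theorem, with $c$ as a parameter, gives a smooth family $\Phi$ of Bishop discs through $\varphi$ with $G\ne0$.

For $|\zeta|=1$, subtract real multiples of $\partial_\theta\Phi$ from $\partial_v\Phi$ and $\partial_c\Phi$ so as to obtain horizontal vectors $e_1$ and $e_2$. This is possible because $a>0$. Then $\mathrm d\sigma(e_1)=0$ and $\mathrm d\sigma(e_2)=1$. Put $z_j=\mathrm dz(e_j)$. By \eqref{e:forms},
\[
i\zeta G=-az_1,\qquad i\zeta\det(\varphi',\partial_c\Phi)=-az_2 .
\]
Thus $z_1\ne0$, the vectors $e_1,e_2$ are independent, and $h=|\im(z_2/z_1)|>0$ on $\partial\D$. The harmonic function inside the absolute value defining $h$ therefore has constant sign in $\overline\D$. Furthermore $|\nabla_H\sigma|=1/(|z_1|h)$, and the vectors $e_1,e_2,\partial_\theta\Phi$ span the volume $a|z_1|^2h$. This is \eqref{e:bdry}.

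At any point, the real Jacobian of $\Phi$ has absolute value $|\im(\overline G\det(\varphi',\partial_c\Phi))|=|G|^2h$. Hence $\Phi$ is a diffeomorphism onto a relatively open subset of $\overline\Sie$, once the rectangle is small enough. If $\xi=\xi_0\varphi'+\xi_1\partial_v\Phi+\xi_2\partial_c\Phi$ with $\xi_0\in\C$ and $\xi_1,\xi_2\in\R$, then $|\im(\det(\varphi',\xi)/G)|=|\xi_2|h$. Together with (1), this gives \eqref{e:inside}.

It remains to prove disjointness. Let $\Delta,\Delta'$ be Bishop discs for $\Sigma_c,\Sigma_{c'}$. If $c\ne c'$, then $\partial\Delta$ bounds a disc in $\Sigma_c$, which misses $\partial\Delta'$. So the boundaries have linking number $0$, and $\Delta\cap\Delta'=\emptyset$ by positivity of intersections.

Suppose that $c=c'$ and that the discs meet. Then the interior of $\Delta'$ meets a member $\Delta''$ of the family $\Phi$ around $\Delta$, necessarily one with the same $c$. If $\Delta''\ne\Delta'$, the intersection is isolated and persists when the parameter $c$ of $\Delta''$ is changed slightly. We have just excluded this. So $\Delta'=\Delta''$, and the injectivity of $\Phi$ gives $\Delta'=\Delta$.
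\end{proof}

Countably many charts $\Phi$ cover $\mathcal U$. We choose Borel subsets of their parameter rectangles so that every disc occurs exactly once. Integrals with respect to $v$ and $c$ are understood as sums of integrals over these sets.

\subsection{An oscillation estimate}

The following energy bound is local, although the spheres $\Sigma_c$ may extend far into a region where the distortion is not controlled.

\begin{lemma}\label{l:energy}
In the setting of Section~\ref{ss:fill}, suppose that $F$ satisfies \eqref{e:dist} on $B(0,20)\cap\sigma^{-1}(I)$. Then
\[
\int_{\mathcal P\cap\mathcal U}|\nabla\ts|^2\dd V\lesssim K^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $E$ be the part of $B(0,20)\cap\sigma^{-1}(I)$ where $|\lambda|\le20e^{2\sigma}$. By \eqref{e:grad}, $|\nabla_H\sigma|^2\le20K^{1/2}$ on $E$.

Let $\varphi$ be a Bishop disc for $\Sigma_c$, and let $\varphi(\zeta)\in\mathcal P$. The first inequality in \eqref{e:Schwarz} and \eqref{e:wind} give
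\[
\int|\lambda\circ\varphi|\dd\omega_\zeta\le8e^{2c}.
\]
Since $\im w\ge0$, the function $|w|^{1/2}$ has the harmonic majorant $\sqrt2\re\sqrt{-iw}$. Therefore $\int\|\varphi\|\dd\omega_\zeta\le2$. By Chebyshev's inequality, $\omega_\zeta(\varphi^{-1}(E))\ge1-\frac8{20}-\frac2{20}=\frac12$. As $h$ is harmonic, the Cauchy--Schwarz inequality yields
\[
\frac14\le\int h\dd\omega_\zeta\int\frac{\chi_E\circ\varphi}{h}\dd\omega_\zeta
=h(\zeta)\int\frac{\chi_E\circ\varphi}{h}\dd\omega_\zeta .
\]
We use \eqref{e:inside}, then this bound for $1/h(\zeta)$ together with \eqref{e:Green}, and finally \eqref{e:bdry}:
\begin{align*}
\int_{\mathcal P\cap\mathcal U}|\nabla\ts|^2\dd V
&\le\iint\int_{\varphi^{-1}(\mathcal P)}\frac{|\varphi'|^2}{h}\dd A\dd v\dd c
\lesssim\iint\int_0^{2\pi}(\chi_E\circ\varphi)\frac ah\dd\theta\dd v\dd c\\
&\le\int_E|\nabla_H\sigma|^2\dd m\lesssim K^{1/2}.\qedhere
\end{align*}
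\end{proof}

\begin{proposition}\label{p:sep}
Let $F$ be a contact diffeomorphism of $\Hei$ onto itself, $p\in\Hei$, $\sigma=\log d(F(\cdot),p)$ and $b_1<b_2$. Assume that $F$ satisfies \eqref{e:dist} on $B(0,22r)\cap\{b_1<\sigma<b_2\}$. Let $y_1,y_2\in\overline B(0,2r)$ and $0<\rho\le r$ be such that $\sigma<b_1$ on $B(y_1,\rho)$ and $\sigma>b_2$ on $B(y_2,\rho)$. Then
\[
b_2-b_1\lesssim K^{1/4}\log(2r/\rho).
\]
\end{proposition}

\begin{proof}
We may assume $r=1$, and we take $I=(b_1,b_2)$. Let $T_{y,\tau}$ be the automorphism of $\Sie$ which extends $x\mapsto y\,\delta_\tau(x)$. Move $(y,\tau)$ from $(y_1,\rho/2)$ to $(y_1,1)$, then within $\overline B(0,2)\times\{1\}$ to $(y_2,1)$, and then to $(y_2,\rho/2)$. In a fixed left-invariant Riemannian metric on the group of these automorphisms, this can be done along a path of length $\lesssim\log(2/\rho)$.

Choose points $T_0,\dots,T_n$ along the path, including its endpoints, with $n\lesssim\log(2/\rho)$ and with all $T_j^{-1}T_{j+1}$ in a small fixed neighborhood of the identity. If this neighborhood is small enough, then for every Borel set $W$ the fractions of the volumes of $T_j\mathcal P$ and of $T_{j+1}\mathcal P$ occupied by $W$ differ by less than $1/3$.

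For $c\in I$, let $W$ be the component of $\overline\Sie\setminus\hS_c$ that contains $\{\sigma<c\}$. By (F2), the connected sets $T_{y_k,1}(\overline\Sie\cap\{|w|<\rho^2\})$, $k=1,2$, miss $\hS_c$. The first contains $y_1$ and $T_0\mathcal P$, and the second contains $y_2$ and $T_n\mathcal P$. So $T_0\mathcal P\subset W$, while $T_n\mathcal P\cap W=\emptyset$ by (F1). Hence $W$ occupies between one third and two thirds of some $T_j\mathcal P$. The relative isoperimetric inequality in the Euclidean ball $\mathcal P$ gives
\[
\sum_{j=0}^n\mathcal H^3\big(\mathcal P\cap\{\ts\circ T_j=c\}\big)\gtrsim1 ,
\]
where $\mathcal H^3$ is Euclidean Hausdorff measure. Integrate over $c\in I$. By the coarea formula, the Cauchy--Schwarz inequality, and Lemma~\ref{l:energy} applied to each $F\circ T_j$,
\[
b_2-b_1\lesssim\sum_{j=0}^n\int_{\mathcal P\cap T_j^{-1}\mathcal U}|\nabla(\ts\circ T_j)|\dd V\lesssim(n+1)K^{1/4}.\qedhere
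\]
\end{proof}

\subsection{A reverse H\"older inequality}

The point of the next result is that, for smooth maps, the exponent $1-\beta$ can be taken close to $1$ at no cost in the constant.

\begin{proposition}\label{p:RH}
Let $f:\Om\to\Om'$ be $K$-quasiconformal and $g=f^{-1}$. Put $\beta=1/(8+\log K)$ if $f$ is smooth, and $\beta=1/4$ otherwise. Let $B=B(p,R)$ be a ball such that the closure of $B^*:=B(p,2C_0R)$ lies in $\Om'$. Then
\begin{equation}\label{e:RH}
(J_g)_B\lesssim K^{1/4}\,\big((J_g)_{B^*}\big)^{\beta}\,\big(J_g^{1-\beta}\big)_{B^*}.
\end{equation}
\end{proposition}

\begin{proof}
\textsc{Case 1: $\beta=1/4$.} Let $\psi$ be a $1/R$-Lipschitz function that equals $1$ on $B$ and $0$ outside $2B$. The Sobolev inequality for $\psi\circ f$ gives
\[
|g(B)|^{3/4}\lesssim\frac{K^{1/4}}R\int_{g(2B)}J_f^{1/4}\dd m=\frac{K^{1/4}}R\int_{2B}J_g^{3/4}\dd m .
\]
Divide by $R^3$ and multiply by $((J_g)_B)^{1/4}\lesssim((J_g)_{B^*})^{1/4}$.

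\textsc{Case 2: $f$ is smooth.} Let $D$ be the Euclidean diameter of the projection of $g(2\overline B)$ to the $z$-plane. Let $u$ be the real or the imaginary part of $z\circ g$. Through a point where $u$ attains its maximum over $2\overline B$ there passes a continuum in $4\overline B$, of diameter at least $2R$, on which $u$ is at least this maximum: take the $f$-image of a suitable Euclidean segment. The same holds for the minimum. Lemma~\ref{l:Loewner} and the $K$-quasiconformality of $g$ give
\begin{equation}\label{e:D}
(D/R)^4\lesssim K\,(J_g)_{B^*}.
\end{equation}

Apply Section~\ref{ss:fill} with $F=f$ and $I=(\log R,\log2R)$, and fix $c\in I$. By (F1), applied to the rays on which $z$ and $\re w$ are constant, the image of $\hS_c\cap\Sie$ under $(z,w)\mapsto(z,\re w)$ contains $g(B)$. Where $z'\ne0$, the Jacobian of this map in the coordinates $(v,\zeta)$ has absolute value $|z'|^2|\re(G/z')|$. Hence
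\begin{equation}\label{e:shadow}
|g(B)|\le\int\!\!\int_\D|z'|\,|G|\dd A\dd v .
\end{equation}

Consider a single disc. If $z_0$ is a boundary value of $z$, then $s+|z-z_0|^2$ is harmonic on the disc, and so $s\le D^2$. Let $O$ be the outer function with $|O|=a$ on $\partial\D$, and put $\gamma=\frac12-2\beta\in[\frac14,\frac12]$. The second inequality in \eqref{e:Schwarz} gives $s\le(1-|\zeta|^2)|O|$. The third one then gives
\[
|z'|\le\frac{s^{2\beta}s^\gamma}{1-|\zeta|^2}\le D^{4\beta}(1-|\zeta|^2)^{\gamma-1}|O|^\gamma .
\]
We now use the Hardy--Littlewood inequality \cite[Theorem 5.11]{Du} for holomorphic functions $X$:
\[
\int_\D(1-|\zeta|^2)^{\gamma-1}|X|\dd A\lesssim\Big(\int_0^{2\pi}|X|^{\frac1{1+\gamma}}\dd\theta\Big)^{1+\gamma}.
\]
Its constant is uniform in our range of $\gamma$. Indeed, if the right-hand side equals $1$, then $|X(re^{i\theta})|\le\min\{X^*(\theta),C(1-r)^{-1-\gamma}\}$, where $X^*$ is the radial maximal function. The integral in $r$ is then $\lesssim X^*(\theta)^{1/(1+\gamma)}$, and the maximal theorem applies.

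Taking $X=GO^\gamma$, and using H\"older's inequality and \eqref{e:wind}, we get
\begin{align*}
\int_\D|z'||G|\dd A
&\lesssim D^{4\beta}\Big(\int_0^{2\pi}|G||\lambda|^{-\gamma}\dd\theta\Big)\Big(\int_0^{2\pi}|\lambda|a\dd\theta\Big)^{\gamma}\\
&\lesssim D^{4\beta}R^{2\gamma}\int_0^{2\pi}|G||\lambda|^{-\gamma}\dd\theta .
\end{align*}
Insert this into \eqref{e:shadow} and integrate over $c\in I$. By \eqref{e:bdry}, $|G|\dd\theta\dd v\dd c=|\nabla_H\sigma|\dd m$. With \eqref{e:grad} and $J_f=\lambda^2$ we obtain
\[
|g(B)|\lesssim D^{4\beta}R^{2\gamma}\int_{\sigma^{-1}(I)}|\nabla_H\sigma||\lambda|^{-\gamma}\dd m
\le K^{1/4}\Big(\frac DR\Big)^{4\beta}\int_{g(2B)}J_f^{\beta}\dd m .
\]
The last integral equals $\int_{2B}J_g^{1-\beta}\dd m$. Now \eqref{e:RH} follows from \eqref{e:D}, because $K^\beta\le e$.
\end{proof}

\section{A quantitative Koebe theorem}\label{s:Koebe}

Until the proof of part (2) of Theorem~\ref{t:main}, $f:\Om\to\Om'$ is a $K$-quasiconformal map between proper subdomains of $\Hei$, and $\Lambda$ is given by \eqref{e:Lambda}. We fix
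\[
\varepsilon:=\frac1{2(C_0+22)},\qquad B_x:=B(x,\varepsilon d(x,\partial\Om)).
\]
We first estimate distances on $B_x$, then the Jacobian on $B_x$, and finally pass to $B(x)$.

\begin{proposition}\label{p:osc}
Let $x\in\Om$.
\begin{enumerate}
\item[(a)] For every $p\notin\Om'$, the oscillation of $\log d(f(\cdot),p)$ on $\overline{B_x}$ is at most $C\Lambda$.
\item[(b)] $d(f(x),\partial\Om')\le e^{C\Lambda}\max_{y\in\overline{B_x}}d(f(y),f(x))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Normalize so that $x=0$ and $d(0,\partial\Om)=1$. We prove the two statements together. In case (b) let $p=f(0)$, and in both cases let $\sigma=\log d(f(\cdot),p)$. Put
\begin{align*}
&\text{(a)}& r&=\varepsilon,& b_1&=\min_{\overline{B_x}}\sigma,& b_2&=\max_{\overline{B_x}}\sigma;\\
&\text{(b)}& r&=1,& b_1&=\max_{\overline{B_x}}\sigma,& b_2&=\log\big(\tfrac12d(p,\partial\Om')\big).
\end{align*}
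We must show that $b_2-b_1\lesssim\Lambda$, and we may assume $b_2-b_1>2$.

Let $u$ be the truncation of $\sigma$ to the range $[b_1,b_2]$. In case (b) the set $\{\sigma\le b_2\}$ is compact in $\Om$, and we extend $u$ to $\Hei$ by the value $b_2$. For $b_1\le c_1<c_2\le b_2$, a change of variables gives
\begin{equation}\label{e:en}
\int_{\{c_1<u<c_2\}}|\nabla_Hu|^4\dd m\le K\int_{\{e^{c_1}<\|y\|<e^{c_2}\}}\|y\|^{-4}\dd m(y)\lesssim K(c_2-c_1).
\end{equation}

\textsc{Step 1: continua.} Let $y\in\Om\cap\overline B(0,3r)$ with $\sigma(y)=c\in[b_1,b_2]$, and let $0<\rho\le\varepsilon$. We claim that each of the sets $\{u\le c\}$ and $\{u\ge c\}$ contains a continuum in $\overline B(y,\rho)$ of diameter at least $\rho$.

In case (a), the set $f(\overline B(y,\rho))$ is compact and omits $p$. The curve $\tau\mapsto p\,\delta_\tau(p^{-1}f(y))$ therefore leaves it both as $\tau$ decreases and as $\tau$ increases from $1$. We take the preimages of the two arcs that end on first reaching $f(\partial B(y,\rho))$.

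In case (b), the level set $\{\sigma=c\}$ is a topological sphere which encloses $B(0,\varepsilon)$. Its diameter is thus at least $2\varepsilon$. We take the component of $y$ in its intersection with $\overline B(y,\rho)$. This proves the claim.

The values $b_1$ and $b_2$ are attained by $\sigma$ in $\overline B(0,r)$. For $b_2$ in case (b), this holds because $\overline B(0,1)$ is connected and meets $\partial\Om$. Hence there are continua $E_1,E_2\subset\overline B(0,2r)$ of diameter at least $\varepsilon$ with $u=b_k$ on $E_k$. Lemma~\ref{l:Loewner} and \eqref{e:en} give $(b_2-b_1)^4\lesssim K(b_2-b_1)$, that is, $b_2-b_1\lesssim K^{1/3}$. From now on we may assume that $f$ is smooth.

\textsc{Step 2: from continua to balls.} For $0<\rho\le\varepsilon/C_0$ there are $\gtrsim1/\rho$ disjoint balls $B(y,C_0\rho)$ with $y\in E_2$. Suppose that, for one of these centers, $u$ takes the value $b_2-1$ in $B(y,\rho)$. By Step 1, $\overline B(y,2\rho)$ then contains a continuum of diameter at least $\rho$ on which $u\le b_2-1$. It also contains a subcontinuum of $E_2$ of diameter at least $\rho$. By Lemma~\ref{l:Loewner},
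\[
\int_{B(y,C_0\rho)\cap\{b_2-1<u<b_2\}}|\nabla_Hu|^4\dd m\gtrsim1 .
\]
By \eqref{e:en}, this happens for at most $CK$ of the centers. So, for a suitable $\rho\simeq1/K$, there is $y_2\in E_2$ with $u>b_2-1$ on $B(y_2,\rho)$. In the same way we find $y_1\in E_1$ with $u<b_1+1$ on $B(y_1,\rho)$.

\textsc{Step 3: conclusion.} By Lemma~\ref{l:ext} there is a contact diffeomorphism $F$ of $\Hei$ such that $F=f$ on $\overline B(0,1/2)$ in case (a), and $F^{-1}=f^{-1}$ on $\overline B(p,e^{b_2})$ in case (b). In either case, on $B(0,22r)$ the truncation of $\log d(F(\cdot),p)$ equals $u$, and $F=f$ at the points of this ball where $b_1<u<b_2$. Proposition~\ref{p:sep}, applied with the levels $b_1+1$ and $b_2-1$, yields $b_2-b_1-2\lesssim K^{1/4}\log(eK)$.
\end{proof}

\begin{cor}\label{c:balls}
For $x\in\Om$ and $y\in\overline{B_x}$,
\begin{gather}
|\log q_f(y)-\log q_f(x)|\lesssim\Lambda,\label{e:Harnack}\\
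d(f(y),f(x))\le e^{C\Lambda}d(f(x),\partial\Om'),\label{e:upper}\\
B\big(f(x),e^{-C\Lambda}d(f(x),\partial\Om')\big)\subset f(B(x)).\label{e:lower}
\end{gather}
\end{cor}

\begin{proof}
For \eqref{e:Harnack}, take the infimum over $p\in\partial\Om'$ in Proposition~\ref{p:osc}(a). For \eqref{e:upper}, choose $p$ nearest to $f(x)$ and use the triangle inequality. Applied to the restriction of $f$ to $B(x)$, inequality \eqref{e:upper} reads $d(f(y),f(x))\le e^{C\Lambda}d(f(x),\partial f(B(x)))$. Together with Proposition~\ref{p:osc}(b), this gives \eqref{e:lower}.
\end{proof}

\begin{proposition}\label{p:local}
For every $x\in\Om$,
\[
\int_{B_x}\left|\tfrac14\log J_f-\log q_f(x)\right|\dd m\lesssim\Lambda|B_x| .
\]
\end{proposition}

\begin{proof}
After dilations we may assume that $d(x,\partial\Om)=d(f(x),\partial\Om')=1$. Then $q_f(x)=1$ and $|B_x|\simeq1$. By Jensen's inequality and \eqref{e:upper},
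\[
(\log^+J_f)_{B_x}\le\log\Big(1+\frac{|f(B_x)|}{|B_x|}\Big)\lesssim\Lambda .
\]
It remains to estimate $\log^+(1/J_f)$.

Let $g=f^{-1}$, $U=f(\Om\cap B(x,2))$ and $J=J_g\chi_U$, so that $\int J\dd m\lesssim1$. By \eqref{e:Harnack} and \eqref{e:lower}, there is $\rho=e^{-C\Lambda}$ such that $B(p,\rho)\subset U$ for all $p\in f(B_x)$. Choose $\tau_0\geq 1$ with $\log\tau_0\lesssim\Lambda$ such that the mean of $J$ over any ball of radius at least $\rho/(2C_0)$ is less than $\tau_0$.

Let $\tau>\tau_0$, and let $p\in f(B_x)$ be a Lebesgue point of $J$ with $J(p)>\tau$. There is a largest ball $B$ centered at $p$ with $J_B=\tau$. Its radius is less than $\rho/(2C_0)$, and the mean of $J$ over every larger concentric ball is at most $\tau$. Proposition~\ref{p:RH} gives $\tau^{1-\beta}\lesssim K^{1/4}(J^{1-\beta})_{B^*}$. Hence $B\subset\{H\ge\tau\}$, where
\[
H:=\big(CK^{1/4}M(J^{1-\beta})\big)^{1/(1-\beta)}
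\]
and $M$ is the uncentered maximal operator. The $5r$-covering lemma provides disjoint balls $B_j$ of this kind with
\[
\int_{f(B_x)\cap\{J>\tau\}}J\dd m\le\sum_j\int_{5B_j}J\dd m\le5^4\tau\sum_j|B_j|\le5^4\tau\,|\{H\ge\tau\}| .
\]
Divide by $\tau$ and integrate over $\tau>\tau_0$. The maximal theorem $\int(M\psi)^q\dd m\lesssim(q-1)^{-1}\int|\psi|^q\dd m$, valid for $1<q\le2$ and used with $q=1/(1-\beta)$, gives
\[
\int_{f(B_x)}J\log^+\frac J{\tau_0}\dd m\lesssim\int H\dd m\lesssim\frac1\beta K^{\frac1{4(1-\beta)}}\lesssim\Lambda .
\]
The last inequality holds for both choices of $\beta$ in Proposition~\ref{p:RH}. The left-hand side equals $\int_{B_x}\log^+(1/(\tau_0J_f))\dd m$. Since $\log\tau_0\lesssim\Lambda$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
The functions $q_f$ for the two distances agree up to a factor $\sqrt\pi$, so we may use the Kor\'anyi version of $q_f$. The ball $B(x)$ may be taken in either distance. We normalize it to have center $x=0$ and radius $1$.

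By the $5r$-covering lemma, $B(0)$ is covered by balls $B_{y_j}$, $y_j\in B(0)$, such that the balls $\frac15B_{y_j}$ are disjoint. Thus $\sum_j|B_{y_j}|\lesssim1$. Proposition~\ref{p:local} and \eqref{e:Harnack} give
\[
\int_{B(0)}\left|\tfrac14\log J_f(y)-\log q_f(y)\right|\dd m(y)\lesssim\Lambda .
\]
Let $k(y)$ be the infimum of the line integrals of $1/d(\cdot,\partial\Om)$ over rectifiable curves from $0$ to $y$ in $\Om$. Iterating \eqref{e:Harnack} along such curves gives
\[
|\log q_f(y)-\log q_f(0)|\lesssim\Lambda(1+k(y)).
\]
So \eqref{e:main} follows once we know that $\int_{B(0)}k\dd m\lesssim1$.

For the sub-Riemannian ball, a geodesic gives $k(y)\lesssim\log\frac1{1-d_s(0,y)}$, which is integrable by homogeneity. For the Kor\'anyi ball and $y=(z,t)$ with $z\ne0$, we use the radial curve of Kor\'anyi and Reimann \cite{KR87},
\[
\tau\mapsto\big(\tau z\,e^{-i(t/|z|^2)\log\tau},\ \tau^2t\big),\qquad0<\tau\le1 .
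\]
It is horizontal, has speed $\|y\|^2/|z|$, and has norm $\tau\|y\|$ at time $\tau$. Hence $k(y)\le|z|^{-1}\log\frac1{1-\|y\|}$. On $B(0)$, the first factor lies in $L^{3/2}$ and the second in $L^3$.
\end{proof}

The example for part (2) fixes the $t$-axis pointwise and expands strongly away from it. Like the maps in \cite{BFP,Ti}, it commutes with rotations, and it is the lift of an area-preserving map of the hyperbolic half-plane with coordinate $w=t+i|z|^2$.

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Let $L=K^{1/4}/2$ be large. For $\xi\ge0$ put
\[
\eta(\xi)=\frac1L+\Big(1-\frac1L\Big)e^{-L\xi},\qquad
\lambda(\xi)=\exp\int_0^\xi\Big(\frac1{\eta(\tau)}-1\Big)\frac{\mathrm d\tau}\tau .
\]
The functions $\lambda$ and $(1-\eta)/\xi$ are smooth up to $\xi=0$. Moreover, $\lambda\ge1$ and $(\xi\lambda)'=\lambda/\eta$. With $\xi=|z|^2$, define
\[
f(z,t)=\Big(\sqrt\lambda\,\exp\Big(it\,\frac{1-\eta}{2\xi}\Big)z,\ \lambda\eta\,t\Big).
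\]
Since $\xi\mapsto\xi\lambda$ is a diffeomorphism of $[0,\infty)$, the map $f$ is a $C^\infty$ diffeomorphism of $\Hei$. From $\alpha=\mathrm dt+2\xi\dd(\arg z)$ and $\eta\lambda'=\lambda(1-\eta)/\xi$ we obtain
\[
f^*\alpha=\mathrm d(\lambda\eta t)+2\xi\lambda\dd(\arg z)+\xi\lambda\dd\Big(t\,\frac{1-\eta}{\xi}\Big)=\lambda\alpha .
\]
So $f$ is contact and $J_f=\lambda^2$.

Off the axis, a horizontal vector has squared length $(\mathrm d\xi^2+\mathrm dt^2)/(4\xi)$. The induced map $(\xi,t)\mapsto(\xi\lambda,\lambda\eta t)$ has differential $\lambda N$, where
\[
N=\begin{pmatrix}1/\eta&0\\ t\big(\frac{1-\eta}\xi+\eta'\big)&\eta\end{pmatrix}.
\]
Therefore $\|D_Hf\|^4=\|N\|^4J_f$. We have $1/L\le\eta\le1$, $0\le(1-\eta)/\xi\le L$ and $-L\le\eta'\le0$. Hence $\|N\|\le2L$ for $|t|\le1$, and $f$ is $K$-quasiconformal on $\Om=B(0,1)$.

For both distances, $d(0,\partial\Om)=1$. Since $f$ fixes the origin and the boundary point $(0,1)$, we have $q_f(0)\le\sqrt\pi$. On the other hand, $\eta\le2/L$ for $\xi\ge L^{-1/2}$. Thus
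\[
\log\lambda(\xi)\ge\Big(\frac L2-1\Big)\log\frac{\sqrt L}4\gtrsim L\log L\qquad\text{for }\xi\ge\tfrac14 .
\]
The set $\{|z|\ge1/2\}$ occupies a fixed positive fraction of $B(0)$, and $\log\lambda\ge0$ everywhere. Hence $\log a_f(0)\gtrsim L\log L\simeq K^{1/4}\log K$.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{The BMO seminorm of $\log J_f$}

As in \cite{AFW}, let $\|u\|_*$ be the supremum of $(|u-u_B|)_B$ over all balls $B\subset\Om$, in either of the two distances.

\begin{cor}\label{c:BMO}
If $f:\Om\to\Om'$ is a $K$-quasiconformal map between domains in $\Hei$, then $\|\log J_f\|_*\lesssim\Lambda$. Moreover, $\|D_Hf\|\in L^q_{loc}(\Om)$ for $q=4+C^{-1}K^{-1/3}$.
\end{cor}

\begin{proof}
For a ball $B\subset\Om$, apply \eqref{e:main} to $f|_B$ at the center of $B$. (The domain $f(B)$ is proper, since $\Hei$ is not quasiconformally equivalent to a proper subdomain; see \cite[Section 4]{AFW}.) This proves the first claim. Apply it to $g=f^{-1}$, and note that always $\Lambda\lesssim K^{1/3}$. By the John--Nirenberg inequality, $J_g^{-\kappa}$ is locally integrable for some $\kappa\simeq K^{-1/3}$. By a change of variables, so is $J_f^{1+\kappa}$. The second claim now follows from \eqref{e:dist}.
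\end{proof}

For smooth maps the bound on $\|\log J_f\|_*$ is optimal up to the logarithm. Indeed, in the example above, the values of $\log\lambda$ on $\{|z|^2\ge1/2\}$ exceed those on $\{|z|^2\le1/4\}$ by at least $(L/2-1)\log2$.

\subsection{Extremality of the radial stretch}

When the distortion is controlled on entire spheres, Lemmas~\ref{l:Schwarz}, \ref{l:wind} and~\ref{l:chart} give a pointwise bound for $\mathrm d\ts$ with no loss in the constant.

\begin{proof}[Proof of Theorem~\ref{t:stretch}]
Let $F:A_\ell\to A_{k\ell}$ be smooth and $K$-quasiconformal. Apply Section~\ref{ss:fill} with $p=0$ and $I=(0,k\ell)$. Each $\Sigma_c$ separates the two ends of $A_\ell$, so it encloses the origin. By (F1) and (F2), $\hS_c$ contains a point $(0,is)$ with $1<s<e^{2\ell}$. Thus the smooth function $s\mapsto\ts(0,is)$ maps an open subset of $(1,e^{2\ell})$ onto $I$.

Let $\varphi$ be a Bishop disc for $\Sigma_c$ with $\varphi(0)=(0,is)$, and write $\langle\psi\rangle=\exp\int\log\psi\dd\omega_0$ for geometric means over $\partial\D$. By \eqref{e:Schwarz}, $\langle a\rangle\ge2s$ and $|z'(0)|\le\sqrt s$. By \eqref{e:wind} and Jensen's inequality, $\langle e^{-2c}|\lambda|a\rangle\le2$. The function $\log(|G|h)$ is superharmonic, so \eqref{e:bdry} and \eqref{e:grad} give
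\[
|G(0)|h(0)\ge\Big\langle\frac a{|\nabla_H\sigma|}\Big\rangle
\ge K^{-1/4}\frac{\langle a\rangle^{3/2}}{\langle e^{-2c}|\lambda|a\rangle^{1/2}}\ge2K^{-1/4}s^{3/2}.
\]
Now \eqref{e:inside} with $\xi=(0,i)$ yields
\[
\Big|\frac{\mathrm d}{\mathrm ds}\ts(0,is)\Big|\le\frac{|z'(0)|}{|G(0)|h(0)}\le\frac{K^{1/4}}{2s}.
\]
Integrating, we get $k\ell\le K^{1/4}\ell$. The same argument for $F^{-1}$ gives $1/k\le K^{1/4}$.

For $0<k<1$, the radial stretch of \cite{BFP} is
\[
(z,t)\mapsto\bigg(\sqrt k\,z\Big(\frac{|z|^2+it}{k|z|^2+it}\Big)^{1/2}\|(z,t)\|^{k-1},\ \frac{t\,\|(z,t)\|^{2k}}{\big|k|z|^2+it\big|}\bigg).
\]
It is $C^\infty$ away from the origin, and so is its inverse, which is given by the same formula with $1/k$ in place of $k$. By \cite{BFP}, it maps $A_\ell$ onto $A_{k\ell}$ with $K=k^{-4}$.
\end{proof}

\end{document}
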